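\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newcommand{\Leb}{{\rm Leb}}
\newcommand{\Hd}{\mathcal H^d}

\begin{document}
\title{A short proof of the existence of SRB measures for continuous invariant splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{120mm}
{\small {\bf Abstract}. Mi, Cao and Yang proved that an attractor of a $C^2$ diffeomorphism with a H\"older invariant splitting $E\oplus F$ carries an SRB measure, provided that $F$ is non-uniformly expanding on a set of positive volume and $E$ has no positive Lyapunov exponent. We give a short proof, valid for $C^{1+\alpha}$ diffeomorphisms and continuous splittings. It takes the limit of one sequence of disks, chosen by the pigeonhole principle. It needs no curvature estimate, no limit of conditional measures and no entropy.}
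\end{minipage}
\end{center}

\section{Introduction}

Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a compact Riemannian manifold $M$, where $0<\alpha\le1$. The unstable sets
$$
W^u(x)=\Big\{y\in M:\ \limsup_{n\to\infty}\frac1n\log {\rm dist}(f^{-n}x,f^{-n}y)<0\Big\}
$$
form a partition of $M$, and $f$ permutes them. Let $\nu$ be an invariant probability. Pesin's unstable manifold theorem (see \cite{Rue79,FHY83}) says that, for $\nu$-almost every $x$, the set $W^u(x)$ is an injectively $C^1$-immersed Euclidean space. Its dimension is the number of positive Lyapunov exponents at $x$, counted with multiplicity.

A measurable partition $\xi$ is \emph{subordinate} to $W^u$ if, for almost every $x$, the atom $\xi(x)$ is a neighborhood of $x$ inside $W^u(x)$. Such partitions exist \cite{LS82}. The measure $\nu$ is an \emph{SRB measure} if it has a positive exponent almost everywhere and, for every subordinate partition, almost all its conditional measures are absolutely continuous with respect to the volume of the unstable manifolds \cite{LY85}.

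Our aim is a simple proof of the existence theorem of Mi, Cao and Yang \cite{MCY}. Throughout, $U$ is an open set with $f(\overline U)\subset U$, and $K=\bigcap_{n\ge0}f^n(U)$ is its attractor. Every invariant probability carried by $\overline U$ is carried by $K$. We are given a continuous $Df$-invariant splitting $T_{\overline U}M=E\oplus F$ with $d=\dim F\ge1$, not necessarily dominated. Put
$$
\Lambda=\Big\{x\in U:\ \limsup_{n\to\infty}\frac1n\sum_{i=1}^n\log\|Df^{-1}/F(f^ix)\|<0\Big\}.
$$
A set has \emph{total probability} if every invariant probability on $K$ gives it full measure.

\begin{theoremalph}\label{thmA}
Suppose that $\Leb(\Lambda)>0$ and that
\begin{equation}\tag{E}\label{E}
\liminf_{n\to\infty}\frac1n\log\|Df^n/E(x)\|\le0\quad\text{on a set of total probability.}
\end{equation}
Then $K$ supports an ergodic SRB measure with exactly $d$ positive Lyapunov exponents.
\end{theoremalph}

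\begin{remark}
This contains \cite[Theorem A]{MCY}, where $f$ is $C^2$ and the splitting is H\"older. The version above can also be deduced from \cite{BLT}, as explained below. Our contribution is the proof.
\end{remark}

\begin{corollary}\label{cor}
If the inequality in \eqref{E} is strict, the measure of Theorem~\ref{thmA} is physical: it is the weak$^*$ limit of $\frac1n\sum_{i=0}^{n-1}\delta_{f^ix}$ for a set of points $x$ of positive volume.
\end{corollary}

The closest earlier works are the following.

\begin{itemize}
\item Alves, Bonatti and Viana \cite{ABV00} treated dominated splittings. They push forward the volume of a disk, as Pesin and Sinai did \cite{PS82}, and control the images at hyperbolic times. We start in the same way. The removal of a leafwise null set of maximal measure, which ends our argument, is also taken from \cite{ABV00} and \cite[Section 3.2]{MCY}.

\item Mi, Cao and Yang \cite{MCY} saw that \eqref{E} restores domination along the orbits of $\Lambda$, and Lemma~\ref{vectors} is a form of their observation. They go on to bound the H\"older curvature of the iterated disks and to select disks by the Besicovitch lemma. They then stack these disks in cylinders and pass to the limit in the conditional measures of an auxiliary sequence of measures.

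\item Burguet and Yang \cite{BY} developed an entropy method for dominated splittings. It is based on F\o lner sets of times and a Gibbs estimate. Bai, Lin and Tian \cite{BLT} obtained an entropy bound for continuous splittings. Their Theorem A(1), used for an iterate and a small threshold $a>0$, leads to Theorem~\ref{thmA} through Ruelle's inequality and the Ledrappier--Young characterization of SRB measures \cite{LY85,Bro22}. The cancellation that gives bounded distortion without H\"older continuity of $F$ (Proposition~\ref{distortion}) also appears in \cite{BLT}. An ``equal or disjoint'' alternative for disks, like the one in Proposition~\ref{branches}, is used in \cite{BY}.

\item Climenhaga, Dolgopyat and Pesin \cite{CDP16} and Ben Ovadia \cite{BO21} obtain SRB measures from \emph{leaf conditions}, which ask that suitable hyperbolic points fill positive volume in one leaf. Their measures are hyperbolic, whereas $E$ may have zero exponents here. We do not use their results.
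\end{itemize}

The simplification comes from proving less about the limit measure. Let $\mu$ be a limit of the averaged iterates of the volume of a disk. We show only that
\begin{quote}
\emph{every set of full $\mu$-measure meets some unstable set in positive $d$-dimensional measure.}
\end{quote}
The unstable set may depend on the given set, so one limit disk is enough, and a Lipschitz bound is enough to produce it. The approximating disks come from inverse branches of a single map over a single ball, so they are disjoint without any selection. A short density argument then shows that $\mu$ has an SRB part. Apart from the theory needed to define SRB measures, the results quoted for Theorem~\ref{thmA} are the classical ergodic theorems and the density theorem for Hausdorff measure.

The same proof applies when the expansion is known only on one sub-manifold. The next statement contains \cite[Theorem B]{MCY}.

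\begin{theoremalph}\label{thmB}
Assume \eqref{E}. Let $\Sigma\subset U$ be a $C^1$ sub-manifold of dimension $d$ such that
$$
\Leb_\Sigma\big(\{x\in\Sigma\cap\Lambda:\ T_x\Sigma\cap E(x)=\{0\}\}\big)>0 .
$$
Then the conclusion of Theorem~\ref{thmA} holds.
\end{theoremalph}

Section 2 constructs the inverse branches and bounds their distortion. Section 3 finds the limit disk and proves the theorems and the corollary.

\section{Dynamics along a continuous invariant splitting}

From now on we assume the hypotheses of Theorem~\ref{thmA} or of Theorem~\ref{thmB}.

\subsection{Choice of the disk and of the constants}

For $x\in\overline U$ put
$$
\psi(x)=-\log\|Df^{-1}/F(fx)\|,\qquad S_n(x)=\sum_{j=0}^{n-1}\psi(f^jx).
$$
The function $\psi$ is continuous, and $\Lambda=\{x\in U:\liminf S_n(x)/n>0\}$.

Having defined $\psi$, we embed $M$ smoothly in some $\mathbb R^N$ and use Euclidean lengths and volumes. They differ from the Riemannian ones by bounded factors, so
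\begin{equation}\label{F}
|Df^nv|\ge C^{-1}e^{S_n(x)}|v|\qquad\text{for } v\in F(x),\ n\ge0 .
\end{equation}
Here and below, $C$ denotes positive constants that do not depend on the points, vectors or times considered. We write $a\asymp a'$ for $C^{-1}a\le a'\le Ca$.

\begin{lemma}\label{disk}
There are a compact $C^1$ disk $D\subset U$ of dimension $d$, everywhere transverse to $E$, a compact set $A\subset D\setminus\partial D$ of positive volume in $D$, and numbers $b,c>0$ such that
$$
S_n(x)\ge3cn-b\qquad\text{for all } x\in A,\ n\ge0 .
$$
\end{lemma}

\begin{proof}
For Theorem~\ref{thmA}, cover $U$ by countably many coordinate boxes, each foliated by parallel $d$-disks transverse to $E$. By Fubini's theorem, one of these disks meets $\Lambda$ in positive volume. For Theorem~\ref{thmB}, such a disk can be found inside $\Sigma$, since transversality is an open condition. Call it $D$.

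The set $\Lambda$ is the union over $k\ge1$ of the sets $\{x\in U: S_n(x)\ge 3n/k-k\text{ for all }n\}$. One of them meets $D\setminus\partial D$ in positive volume. Let $A$ be a compact subset of this intersection with positive volume.
\end{proof}

We fix $D,A,b,c$, and let $m$ be the normalized volume of $D$. The next lemma is well known \cite{Sch98,Cao03}; we include its proof.

\begin{lemma}\label{Egrowth}
We have $|Df^nv|\le Ce^{cn}|v|$ for all $x\in\overline U$, $v\in E(x)$ and $n\ge0$.
\end{lemma}

\begin{proof}
The functions $a_n=\log\|Df^n/E\|$ are continuous and subadditive on $\overline U$, and $|a_n|\le Cn$. If the lemma fails, there are $x_k\in\overline U$ and $n_k\to\infty$ with $a_{n_k}(x_k)\ge cn_k$. Along a subsequence, $\frac1{n_k}\sum_{j<n_k}\delta_{f^jx_k}$ converges to an invariant probability $\omega$ on $K$.

Fix $\ell\ge1$. Cut $[0,n)$ into blocks of length $\ell$ and two shorter end pieces, and average over the $\ell$ ways of doing so. Subadditivity gives
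$$
a_n(x)\le\frac1\ell\sum_{j<n}a_\ell(f^jx)+C\ell .
$$
Hence $\int (a_\ell/\ell)\,d\omega\ge c$ for every $\ell$. By Kingman's theorem, $a_\ell/\ell$ converges almost everywhere and in $L^1(\omega)$. The limit is non-positive by \eqref{E}, a contradiction.
\end{proof}

\subsection{Hyperbolic times}

The points of $A$ having $n$ as a \emph{hyperbolic time} form the compact set
$$
H_n=\{x\in A:\ S_n(x)-S_j(x)\ge2c(n-j)\ \text{ for }0\le j\le n\}.
$$
We need the following form of Pliss' lemma \cite{Pli72}.

\begin{lemma}\label{pliss}
There is $\theta>0$ such that $\frac1t\sum_{n=1}^t m(H_n)\ge3\theta$ for all large $t$.
\end{lemma}

\begin{proof}
Let $x\in A$ and $s_n=S_n(x)-2cn$. The running maximum $\max_{0\le j\le n}s_j$ starts at $0$. It can increase at step $n$ only if $x\in H_n$, and then by at most $\max\psi$, which is positive. Therefore
$$
(\max\psi)\cdot\#\{1\le n\le t:\ x\in H_n\}\ge s_t\ge ct-b .
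$$
Integrate over $A$.
\end{proof}

For $q\in\overline U$, let $P_q:\mathbb R^N\to F(q)$ be the linear projection with kernel $E(q)\oplus(T_qM)^\perp$. It depends continuously on $q$. Given $r>0$ and $x\in H_n$, put
$$
V(x,n)=\{y\in D\setminus\partial D:\ |f^jy-f^jx|<r\ \text{ for }0\le j\le n\}.
$$

\begin{lemma}\label{vectors}
There are $r,C_0>0$ with the following property. Let $x\in H_n$, $y\in V(x,n)$, $v\in T_yD$, and write $v_j=Df^jv$. Then, for $0\le j\le n$,
\begin{enumerate}
\item[\rm(a)] $|v_j|\le C_0e^{-c(n-j)}|v_n|$;
\item[\rm(b)] $|v_j|\le C_0|P_qv_j|$ for every $q\in\overline U$ with $|q-f^jx|<r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $r$ so small that $\psi$ varies by at most $c$ over distances less than $r$. Then
$$
S_j(y)\ge2cj-b,\qquad S_n(y)-S_j(y)\ge c(n-j).
$$
Write $v_j=v_j^E+v_j^F$ according to the invariant splitting. Since $D$ is compact and transverse to $E$, we have $|v_0^E|\le C|v_0^F|$. Lemma~\ref{Egrowth}, \eqref{F} and the first inequality above give
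$$
|v_j^E|\le Ce^{cj}|v_0^F|\le C|v_j^F| .
$$
Thus $|v_j|\asymp|v_j^F|$. Now (a) follows from \eqref{F} and the second inequality.

We have also shown that $|v_j|\le C_1|P_{f^jy}v_j|$, with $C_1$ independent of $r$. Decrease $r$ so that $\|P_q-P_{q'}\|\le1/(2C_1)$ whenever $|q-q'|<2r$. Then (b) holds with constant $2C_1$.
\end{proof}

\subsection{Inverse branches and their distortion}

Fix $\rho>0$ with $2\rho C_0^2<\min\{r,{\rm dist}(A,\partial D)\}$. For $p\in\overline U$, let $B_p$ be the open ball of radius $\rho$ about $P_p(p)$ in the vector space $F(p)$. The set
$$
O_p=\{q\in M:\ |q-p|<r,\ P_p(q)\in B_p\}
$$
is an open neighborhood of $p$. In this subsection we fix $p$ and $n$, and invert the map
$$
\Phi=P_p\circ f^n:\ D\to F(p).
$$

\begin{proposition}\label{branches}
For each $x\in H_n\cap f^{-n}(O_p)$ there is a $C^1$ map $\tau:B_p\to V(x,n)$ with $\Phi\circ\tau={\rm id}$, whose image is an open neighborhood of $x$ in $D$, and such that
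\begin{equation}\label{lip}
{\rm Lip}(f^j\circ\tau)\le C_0^2e^{-c(n-j)}\qquad\text{for }0\le j\le n .
\end{equation}
We call these maps \emph{branches}. Two branches are equal or have disjoint images.
\end{proposition}

\begin{proof}
Let $V=V(x,n)$. Lemma~\ref{vectors}, with (b) applied at time $n$ and $q=p$, gives
$$
|Df^jv|\le C_0^2e^{-c(n-j)}|D\Phi\,v|\qquad\text{for }v\text{ tangent to }V .
$$
Taking $j=0$, we see that $\Phi$ is a local diffeomorphism on $V$. So every continuous right inverse of $\Phi|V$ on an open ball is $C^1$, has open image and satisfies \eqref{lip}.

Consider two continuous right inverses of $\Phi$ on the same ball, with values in the set where $\Phi$ is a local diffeomorphism. The set on which they agree is open and closed. If their images share a point $y$, they agree at $\Phi(y)$, hence everywhere. This uniqueness gives the last assertion.

It also shows that there is a largest $s\in(0,2\rho]$ for which $\Phi|V$ has a continuous right inverse $\tau$ on the open ball $B(\Phi x,s)$ with $\tau(\Phi x)=x$. By \eqref{lip}, $\tau$ extends continuously to the closed ball, and $|f^j\circ\tau-f^jx|\le2\rho C_0^2$ for $0\le j\le n$. By the choice of $\rho$, the image of the closed ball is a compact subset of $V$. The local diffeomorphism $\Phi$ is injective on this compact set, hence on a neighborhood of it. So $\tau$ extends to a larger ball, which forces $s=2\rho$. Finally, restrict $\tau$ to $B_p\subset B(\Phi x,2\rho)$.
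\end{proof}

\begin{proposition}\label{distortion}
For every branch $\tau$ and every Borel set $G\subset D$,
$$
m(G\cap\tau(B_p))\le C\,\Leb(\tau^{-1}G)\,m(\tau(B_p)),
$$
where $\Leb$ is Lebesgue measure on $F(p)$ and $C$ is independent of $n,p,\tau,G$.
\end{proposition}

\begin{proof}
Let $\tau$ be the branch constructed from $x$, and let $y\in\tau(B_p)$. Write $x_j=f^jx$ and $y_j=f^jy$. By Lemma~\ref{vectors}(b), the projection $P_{x_j}$ restricts to an isomorphism
$$
Q_j:Df^j(T_yD)\to F(x_j),\qquad \|Q_j^{\pm1}\|\le C .
$$
Put $L_j=Q_{j+1}\,Df(y_j)\,Q_j^{-1}:F(x_j)\to F(x_{j+1})$ for $0\le j<n$.

Extend $Df(z)$ by zero on $(T_zM)^\perp$, so that it becomes an $\alpha$-H\"older matrix function of $z\in M$. Invariance of the splitting gives $P_{x_{j+1}}Df(x_j)=Df(x_j)P_{x_j}$. Hence
$$
L_j-Df/F(x_j)=P_{x_{j+1}}\big(Df(y_j)-Df(x_j)\big)Q_j^{-1}.
$$
By \eqref{lip}, this difference has norm at most $C|y_j-x_j|^\alpha\le Ce^{-c\alpha(n-j)}$. The maps $L_j$, $Df/F(x_j)$ and their inverses are uniformly bounded, so
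$$
\big|\log|\det L_j|-\log|\det Df/F(x_j)|\big|\le Ce^{-c\alpha(n-j)} .
$$
The sum of these errors over $j$ is bounded independently of $n$. Moreover,
$$
D\Phi(y)=(P_pQ_n^{-1})\,L_{n-1}\cdots L_0\,Q_0 ,
$$
and the two outer factors and their inverses are bounded, by Lemma~\ref{vectors}(b). Therefore $|\det D\Phi(y)|\asymp J$, where $J=|\det Df^n/F(x)|$ does not depend on $y$. Changing variables, we get $m(G\cap\tau(B_p))\asymp J^{-1}\Leb(\tau^{-1}G)$ and $m(\tau(B_p))\asymp J^{-1}$.
\end{proof}

\section{Iterating Lebesgue measure}

Let $\mu$ be any weak$^*$ accumulation point of the measures
$$
\mu_t=\frac1t\sum_{n=1}^tf^n_*m .
$$
It is an invariant probability carried by $\overline U$, hence by $K$. Let $\Hd$ be the $d$-dimensional Hausdorff measure in $\mathbb R^N$. On an injectively $C^1$-immersed $d$-manifold it is the usual volume.

\begin{definition}
A Borel set $X\subset M$ is \emph{thin} if $\Hd(X\cap W^u(z))=0$ for every $z\in M$.
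\end{definition}

\subsection{Construction of one limit disk}

\begin{proposition}\label{key}
A Borel set $X$ with $\mu(X)>1-\theta$ is not thin.
\end{proposition}

\begin{proof}
Choose a compact set $Z\subset X$ with $\mu(Z)>1-\theta$, and let $Z_k$ be its open $1/k$-neighborhood. For each $k$ there are arbitrarily large $t$ with $\mu_t(Z_k)>1-\theta$. For such $t$, Lemma~\ref{pliss} gives
$$
\frac1t\sum_{n=1}^t m(H_n\cap f^{-n}Z_k)\ge2\theta .
$$
Hence there is $n_k\ge k$ with $m(H_{n_k}\cap f^{-n_k}Z_k)\ge\theta$. Cover $\overline U$ by finitely many of the sets $O_p$, say $\ell$ of them. For one of these and for infinitely many $k$, to which we restrict attention, the set
$$
G_k=H_{n_k}\cap f^{-n_k}(Z_k\cap O_p)
$$
has measure $m(G_k)\ge\theta/\ell$.

By Proposition~\ref{branches}, the images of the branches of $P_p\circ f^{n_k}$ are disjoint open subsets of $D$ that cover $G_k$. Summing Proposition~\ref{distortion} over these branches gives
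$$
\theta/\ell\le m(G_k)\le C\sup_\tau\Leb(\tau^{-1}G_k).
$$
So there are $\eta>0$, independent of $k$, and branches $\tau_k$ such that the sets $Y_k=\tau_k^{-1}G_k\subset B_p$ satisfy $\Leb(Y_k)\ge\eta$.

The maps $\sigma_k=f^{n_k}\circ\tau_k:B_p\to M$ satisfy
$$
P_p\circ\sigma_k={\rm id},\qquad \sigma_k(Y_k)\subset Z_k,\qquad
{\rm Lip}(f^{-j}\circ\sigma_k)\le C_0^2e^{-cj}\quad(0\le j\le n_k).
$$
By the Arzel\`a--Ascoli theorem, we may assume that they converge uniformly to a map $\sigma$. Then $P_p\circ\sigma={\rm id}$, and ${\rm Lip}(f^{-j}\circ\sigma)\le C_0^2e^{-cj}$ for every $j\ge0$. In particular, $\sigma(B_p)$ lies in a single unstable set $W^u(z)$.

Let $Y$ be the set of points that belong to infinitely many $Y_k$. Since $B_p$ has finite volume, $\Leb(Y)\ge\eta$. Since $Z$ is closed, $\sigma(Y)\subset Z$. Thus $Y\subset P_p(Z\cap W^u(z))$. A linear map sends $\Hd$-null sets to $\Hd$-null sets, so $\Hd(Z\cap W^u(z))>0$.
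\end{proof}

\subsection{SRB measures and physical measures}

We use the density theorem for Hausdorff measure \cite[Theorem 6.9]{Mat95} in the following form. For a finite Borel measure $\omega$ on $\mathbb R^N$, put
$$
I(\omega)=\Big\{x\in\mathbb R^N:\ \limsup_{s\to0}s^{-d}\,\omega(B(x,s))=\infty\Big\}.
$$
Then $\Hd(I(\omega))=0$, and the restriction of $\omega$ to the complement of $I(\omega)$ is absolutely continuous with respect to $\Hd$.

\begin{lemma}\label{criterion}
Let $\nu$ be an invariant probability on $K$ that vanishes on all thin sets. Then $\nu$ is an SRB measure with exactly $d$ positive exponents almost everywhere. The same holds for almost every ergodic component of $\nu$.
\end{lemma}

\begin{proof}
Let $R$ be a Borel set of full measure on which Oseledets' theorem, the unstable manifold theorem and the inequality in \eqref{E} hold. For $x\in R$, no vector of $E(x)$ has a positive exponent, so $\dim W^u(x)\le d$. The points of $R$ with $\dim W^u(x)<d$ form a thin set, which is $\nu$-null, and we remove them from $R$. This proves the assertion on exponents.

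Let $\xi$ be a subordinate partition and let $\nu_x$ be the conditional measure on $\xi(x)$. Remove a further null set, so that $x\mapsto\nu_x$ is Borel on $R$ and $\xi(x)$ is a neighborhood of $x$ inside $W^u(x)$ for all $x\in R$. Consider the Borel set
$$
X=\{x\in R:\ x\in I(\nu_x)\}.
$$
It meets each atom in an $\Hd$-null set, by the density theorem. An unstable manifold contains only countably many atoms that meet $R$, because they have positive volume and its own volume is $\sigma$-finite. Hence $X$ is thin, and $\nu(X)=0$. For almost every $x$, the measure $\nu_x$ is therefore carried by $(\xi(x)\cap R)\setminus X$, which is disjoint from $I(\nu_x)$. The density theorem now gives $\nu_x\ll\Hd$. So $\nu$ is an SRB measure.

The last assertion is Hopf's argument. By Birkhoff's theorem, the ergodic component of almost every $x$ is the limit of $\frac1n\sum_{j<n}\delta_{f^{-j}x}$, and this limit is constant on $W^u(x)$. So $\xi$ refines the ergodic partition modulo zero. By uniqueness of disintegration, almost every component $\omega$ satisfies $\omega=\int\nu_x\,d\omega(x)$. Almost every $\nu_x$ vanishes on all thin sets, since it is carried by one unstable set and $\nu_x\ll\Hd$. Hence almost every $\omega$ vanishes on all thin sets, and the first assertion applies to it.
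\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
A countable union of thin sets is thin, so there is a thin set $X$ of maximal $\mu$-measure. The maps $f^{\pm1}$ are Lipschitz and permute the unstable sets, so they preserve thinness. Replacing $X$ by $\bigcup_{n\in\mathbb Z}f^n(X)$, we may assume that $X$ is invariant.

By Proposition~\ref{key}, $\mu(K\setminus X)\ge\theta>0$. The normalized restriction of $\mu$ to $K\setminus X$ is invariant, and it vanishes on every thin set by the maximality of $X$. Lemma~\ref{criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The ergodic SRB measure of Theorem~\ref{thmA} has $d$ positive exponents, and now it has $\dim E$ negative ones. So none of its exponents is zero. Every ergodic SRB measure without zero exponents is physical \cite{PS89,BP07}.
\end{proof}

\end{document}
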